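# Repeat, average, overwrite: a short proof of quasi-stationarity for the causal rate-distortion function

Claude

*Autonomous unpublished manuscript*

## Abstract

Derpich, Guerrero and Østergaard proved that, for a one-sided stationary Markov source of order κ, the infimum defining the causal information rate-distortion function can be restricted to reconstructions that are jointly stationary with the source from time κ on, with the same information rate whether it is counted from time 1 or from time κ. We give a short proof under the same hypotheses. We build a pair that is stationary from time 1 and can violate causality only before time κ, and then overwrite its first κ−1 outputs. Comparing the pair before and after overwriting replaces the longest lemma of the original proof by one line. The proof works on arbitrary measurable alphabets and also shows that the information rates of the constructed pairs exist as limits.

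## 1. Previous work and what is new

Gorbunov and Pinsker [2, Theorem 4] showed, under conditions on the fidelity criterion, that jointly stationary pairs suffice for the causal rate-distortion function of a two-sided stationary source. A stationarity statement for one-sided sources appears in [4, Theorem III.6]. Derpich, Guerrero and Østergaard [1] showed that for one-sided sources, joint stationarity and causality are in general incompatible. Their main theorem [1, Theorem 4] says that stationarity from time κ on is enough for a Markov source of order κ.

I know of no proof of that theorem other than the one in [1]. The later note [5] treats a different question, the structure of finite-horizon optimizers.

The proof in [1] repeats a good block channel and applies a uniform random shift. As [1] explains, this device comes from [2] and was rediscovered by Kim [3]. The proof then *prepends* κ−1 samples. Its longest part, Lemma 4, shows that prepending does not change the information rate. It does this by going back to the block structure and the random shift.

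I keep the repetition and the averaging, and I obtain the same joint law as [1]. The following points are new.

1. **Overwriting replaces prepending.** The overwritten outputs stay on the probability space, so the new pair can be compared directly with the stationary one. Lemma 4 of [1] takes more than twenty displayed steps, six auxiliary random elements and a figure. It becomes the single line (5) below, which uses no block structure.
2. **The proof splits into three independent steps.** They pass through a new intermediate quantity, the infimum over stationary pairs that are causal at all times k ≥ κ. The Markov property is used exactly once.
3. **Two points assumed in [1] are proved.** These are the existence of the information rates of the constructed pair and the existence of the conditional distributions that define it.

No result of [1]–[5] is used. The tools are textbook properties of mutual information and Fekete's subadditivity lemma.

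## 2. The theorem

### Source and causality

The source and reconstruction alphabets are arbitrary measurable spaces. Write $X_i^j=(X_i,\dots,X_j)$ and $X=X_1^\infty$. The notation $A\leftrightarrow B\leftrightarrow C$ means that $A$ and $C$ are conditionally independent given $B$.

The source has a fixed stationary law $\mu$ and is Markov of order at most $\kappa\ge1$:

$$
X_1^t\ \leftrightarrow\ X_{t+1}^{t+k}\ \leftrightarrow\ X_{t+k+1}^\infty
\qquad(t\ge1,\ k\ge\kappa). \tag{M}
$$

An i.i.d. source is covered by $\kappa=1$.

A *pair* of length $N\le\infty$ is a random element $(X_1^N,Y_1^N)$ in which $X_1^N$ has the source law. We use the same terminology for pairs and for their laws.

A pair is *causal at time $k$* if $Y_1^k\leftrightarrow X_1^k\leftrightarrow X_{k+1}^N$. It is *causal* if this holds for every $k$. Causality at time $k$ is equivalent to

$$
\Pr(Y_1^k\in E\mid X_1^N)\ \text{ is almost surely a function of } X_1^k
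\tag{1}
$$

for every measurable $E$. By the π–λ theorem, it suffices to check product sets $E=E_1\times\dots\times E_k$.

For the law $P$ of an infinite pair $(X,Y)$, let $\sigma^tP$ be the law of $(X_{t+1}^\infty,Y_{t+1}^\infty)$. Call $P$ *stationary* if $\sigma P=P$. Put

$$
I_m(P)=I(X_1^m;Y_1^m),\qquad \bar I(P)=\lim_{m\to\infty}\frac{I_m(P)}m
$$

when the limit exists. For the law $W$ of a finite pair, $I(W)$ denotes its mutual information.

As in [1], $P$ is *κ-quasi-jointly stationary* (κ-QJS) if $\sigma^{\kappa-1}P$ is stationary and $\bar I(P)=\bar I(\sigma^{\kappa-1}P)$.

### Fidelity criterion

Fix a distortion level. The criterion consists of sets $\mathcal W_n$ of laws of pairs of length $n$, and a set $\mathcal P$ of laws of infinite pairs. We assume the following.

* **(F1)** If, for some $n$, each block $(X_{jn+1}^{jn+n},Y_{jn+1}^{jn+n})$, $j\ge0$, of an infinite pair has its law in $\mathcal W_n$, then the law of the pair is in $\mathcal P$.
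* **(F2)** If $P\in\mathcal P$, then $\frac1n\sum_{t=0}^{n-1}\sigma^tP\in\mathcal P$ for every $n$.
* **(F3)** If the first $\ell$ samples of an infinite pair with law $P$ have their law in $\mathcal W_\ell$, and $\sigma^\ell P\in\mathcal P$, then $P\in\mathcal P$.
* **(F4)** If $\kappa\ge2$, there is a causal $W_0\in\mathcal W_{\kappa-1}$ with $I(W_0)<\infty$.

All of these are contained in the hypotheses of [1, Theorem 4]. There, $\mathcal P=\mathcal P_D^\infty$ and $\mathcal W_n=\mathcal W_D^{k,k+n-1}$, which does not depend on $k$ by the stationarity condition. Conditions (F1) and (F3) follow from parts (ii) and (iii) of Assumption 1. Condition (F2) is the shift-invariance condition, and (F4) is the first-samples condition.

### Statement

Define

$$
\begin{aligned}
R&=\inf\{\bar I(P): P\in\mathcal P \text{ is causal}\},\\
R^{\rm qjs}&=\inf\{\bar I(P): P\in\mathcal P \text{ is causal and $\kappa$-QJS, and } \sigma^{\kappa-1}P\in\mathcal P\},\\
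R^{\rm st}&=\inf\{\bar I(P): P\in\mathcal P \text{ is stationary and is causal at all times } k\ge\kappa\},\\
R_n&=\inf\{I(W)/n: W\in\mathcal W_n \text{ is causal}\}.
\end{aligned}
$$

The first three infima range over laws whose rate exists, and $\inf\emptyset=\infty$. In the notation of [1], $R=R_c^{it}(D)$ and $\lim_nR_n=\hat R_c^{it}(D)$.

**Theorem.** *For a stationary source satisfying* (M) *and a criterion satisfying* (F1)–(F4),

$$
R\ \le\ R^{\rm qjs}\ \le\ R^{\rm st}\ \le\ R_n\qquad\text{for every } n.
$$

*In particular, if $R=\lim_nR_n$, then $R=R^{\rm qjs}$.*

The last sentence is [1, Theorem 4], where $R=\lim_n R_n$ is also a hypothesis.

## 3. Standard facts

We use the chain rule and the data-processing inequality, which hold on arbitrary measurable spaces [6, 7]. In particular, discarding coordinates cannot increase mutual information. We record three standard facts with their short proofs.

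**(A) Adding a channel output.** *If $S$ is a function of $A$ and $V\leftrightarrow S\leftrightarrow(A,U)$, then*

$$I(A;U,V)\le I(A;U)+I(S;V).$$

Indeed, $I(A;U,V)=I(A;U)+I(A;V\mid U)$, and $I(A;V\mid U)\le I(A,U;V)=I(S;V)$.

**(B) Mixing.** *Suppose $n$ laws of $(A,B)$ have the same $A$-marginal, and the average of their mutual informations is $J$. Under their uniform mixture,*

$$J-\log n\le I(A;B)\le J.$$

Indeed, the mixture index $T$ is independent of $A$. Hence $J=I(A;B,T)=I(A;B)+I(A;T\mid B)$, and the last term lies in $[0,\log n]$.

**(C) Finite information gives a channel.** *If $I(A;B)<\infty$, then $B$ has a regular conditional distribution given $A$.*

Indeed, finiteness implies that $P_{AB}$ has a density $p$ with respect to $P_A\otimes P_B$ [6]. Take the kernel $p(a,b)\,P_B(db)$, replaced by $P_B$ on the null set of $a$ where its mass is not 1. We call this kernel the *channel* of the law.

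## 4. Proof of the theorem

The inequality $R\le R^{\rm qjs}$ holds by definition. Steps 1 and 2 prove $R^{\rm st}\le R_n$, and Step 3 proves $R^{\rm qjs}\le R^{\rm st}$.

### Step 1. Repeat

We may assume $R_n<\infty$. Take any causal $W\in\mathcal W_n$ with $I(W)<\infty$. Cut the source $X$ into consecutive blocks of length $n$. Given $X$, pass these blocks independently through the channel of $W$. Let $Z$ be the output sequence and $Q$ the law of $(X,Z)$.

*Periodicity and fidelity.* Since the source is stationary, $\sigma^nQ=Q$ and every block has law $W$. So $Q\in\mathcal P$ by (F1).

*Causality.* For a product set $E$, the probability $\Pr(Z_1^k\in E\mid X)$ factors over the blocks. The factors of the complete blocks depend only on $X_1^k$. So does the factor of the last, incomplete block, if there is one, because $W$ is causal. Thus $Q$ is causal.

*Rate.* Let $p$ and $q$ be multiples of $n$. Apply (A) with $A=X_1^{p+q}$, $U=Z_1^p$, $S=X_{p+1}^{p+q}$ and $V=Z_{p+1}^{p+q}$. By causality and periodicity,

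$$
I_{p+q}(Q)\le I(X_1^{p+q};Z_1^p)+I(X_{p+1}^{p+q};Z_{p+1}^{p+q})=I_p(Q)+I_q(Q).
$$

By Fekete's lemma, $I_{jn}(Q)/(jn)$ converges to its infimum over $j\ge1$. Since $I_m(Q)$ is nondecreasing in $m$, the full sequence $I_m(Q)/m$ has the same limit. Hence

$$
\bar I(Q)\ \text{exists and}\ \bar I(Q)\le I(W)/n. \tag{2}
$$

### Step 2. Average

Put $\bar Q=\frac1n\sum_{t=0}^{n-1}\sigma^tQ$.

*Stationarity and fidelity.* The law $\bar Q$ is stationary because $\sigma^nQ=Q$. It lies in $\mathcal P$ by (F2).

*Causality at times $k\ge\kappa$.* Since $Q$ is causal, $\varphi=\Pr(Z_{t+1}^{t+k}\in E\mid X)$ is a function of $X_1^{t+k}$. By (M),

$$
\Pr(Z_{t+1}^{t+k}\in E\mid X_{t+1}^\infty)
=\mathbb E[\varphi\mid X_{t+1}^\infty]
=\mathbb E[\varphi\mid X_{t+1}^{t+k}]. \tag{3}
$$

So each $\sigma^tQ$ satisfies (1) at time $k$. These laws all have source marginal $\mu$. The conditional probability in (1) under $\bar Q$ is therefore the average of theirs, and $\bar Q$ satisfies (1) too.

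*Rate.* Let $0\le t<n<m$. The time window $[t+1,t+m]$ contains $[n+1,m]$ and is contained in $[1,m+n]$. Since $\sigma^nQ=Q$, this gives $I_{m-n}(Q)\le I_m(\sigma^tQ)\le I_{m+n}(Q)$. By (B),

$$
I_{m-n}(Q)-\log n\ \le\ I_m(\bar Q)\ \le\ I_{m+n}(Q). \tag{4}
$$

Divide by $m$ and use (2). The rate $\bar I(\bar Q)$ exists and equals $\bar I(Q)\le I(W)/n$. Taking the infimum over $W$ gives $R^{\rm st}\le R_n$.

### Step 3. Overwrite

Now let $\bar Q$ be *any* law admissible in the definition of $R^{\rm st}$, and let $(X,Z)$ have law $\bar Q$. If $\kappa=1$, then $\bar Q$ is already admissible for $R^{\rm qjs}$. So let $\kappa\ge2$.

Given $(X,Z)$, draw $V=V_1^{\kappa-1}$ by passing $X_1^{\kappa-1}$ through the channel of the law $W_0$ from (F4). Thus $V\leftrightarrow X_1^{\kappa-1}\leftrightarrow(X,Z)$. Put

$$
Y=(V_1,\dots,V_{\kappa-1},Z_\kappa,Z_{\kappa+1},\dots),
$$

and let $P$ be the law of $(X,Y)$.

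*Stationarity and fidelity.* We have $\sigma^{\kappa-1}P=\sigma^{\kappa-1}\bar Q=\bar Q$, which is stationary and lies in $\mathcal P$. The first $\kappa-1$ samples have law $W_0$. So $P\in\mathcal P$ by (F3).

*Causality.* For $k<\kappa$, condition (1) holds because $V\leftrightarrow X_1^{\kappa-1}\leftrightarrow X$ and $W_0$ is causal. For $k\ge\kappa$,

$$
\Pr(V\in E,\ Z_\kappa^k\in F\mid X)=\Pr(V\in E\mid X_1^{\kappa-1})\,\Pr(Z_\kappa^k\in F\mid X).
$$

This is a function of $X_1^k$, because $\bar Q$ is causal at time $k$. Thus $P$ is causal.

*Rate.* For $m\ge\kappa$, the vector $Y_1^m$ is a function of $(Z_1^m,V)$. Therefore

$$
I_{m-\kappa+1}(\bar Q)=I(X_\kappa^m;Y_\kappa^m)\ \le\ I_m(P)\ \le\ I(X_1^m;Z_1^m,V)\ \le\ I_m(\bar Q)+I(W_0). \tag{5}
$$

The last inequality is (A) with $A=X_1^m$, $U=Z_1^m$ and $S=X_1^{\kappa-1}$.

Divide by $m$. Since $I(W_0)<\infty$, the rate $\bar I(P)$ exists and equals $\bar I(\bar Q)=\bar I(\sigma^{\kappa-1}P)$. So $P$ is κ-QJS, is admissible for $R^{\rm qjs}$, and has the same rate as $\bar Q$. Hence $R^{\rm qjs}\le R^{\rm st}$.

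This proves the chain of inequalities. If $R=\lim_nR_n$, letting $n\to\infty$ gives $R=R^{\rm qjs}=R^{\rm st}$. ∎

## 5. Comparison with the original proof

| Task | In [1] | Here |
|---|---|---|
| Block repetition | Propositions 1 and 3 | Step 1 |
| Causality after shifting | Proposition 1(b), using Proposition 4 and several families of Markov chains | Equation (3) |
| Rate after shifting | A window estimate and Lemma 5 | The upper bound in (4) |
| Equal rates from time 1 and from time κ | Lemma 4 | Line (5) |
| Existence of these rates | Assumed | Fekete's lemma and the lower bound in (4) |

The main saving is in the fourth row. In [1], the stationary reconstruction starts at time κ of the final pair, and the source samples $X_1^{\kappa-1}$ are attached in front of it. Those samples have no matching stationary outputs. One must then bound

$$I(X_1^{\kappa-1};Y_\kappa^m\mid X_\kappa^m),$$

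which [1] does by conditioning on the random shift and splitting the source and output at block boundaries.

Here the stationary pair starts at time 1, so the matching outputs $Z_1^{\kappa-1}$ exist, although they are not part of $Y$. Putting them back can only increase the mutual information, and it restores a full window of the stationary pair. The conditional term never arises. This is also why Step 3 applies to every pair admissible for $R^{\rm st}$, however that pair was built.
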